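# Testing the Fréchet Distance of Arbitrary Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani, Buchin, Driemel, Richter and Wong showed that the discrete Fréchet distance of nearly straight curves can be tested with few ball queries. We remove all assumptions on the curves. For two curves with $n$ vertices in any metric space, $n^{1/2+o(1)}$ non-adaptive queries distinguish distance at most $\delta$ from the case that every traversal violates the distance bound or monotonicity more than $\varepsilon n$ times. In particular, they distinguish it from the case that more than $\varepsilon n$ vertices must be moved. The threshold $\delta$ is not approximated, and on explicit input the test takes $n^{1+o(1)}$ time.

The exponent $1/2$ is optimal for the first of these problems: for every $\gamma>0$, some constant $\varepsilon>0$ requires $\Omega(n^{1/2-\gamma})$ queries. This lower bound also holds in the error model of Afshani et al., where only the distance bound may be violated. In their model we give testers with $o(n)$ queries for arbitrary curves and $n^{o(1)}$ queries for $c$-packed curves without short edges. Our testers have two-sided error, and we show that one-sided error costs $\Omega(n)$ queries on arbitrary curves.

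## 1 Introduction

We study how much of two curves one must inspect to tell whether they are similar under the Fréchet distance. Afshani et al. [1] posed this as a property testing problem in which a query returns one row or column of the free space matrix. They test with $O(\frac t\varepsilon\log\frac t\varepsilon)$ queries when the matrix is *$t$-local* for a known $t$. Locality holds for approximate shortest paths with suitable edge lengths, but it fails when both curves return to the same place much later. They ask about other classes, such as $c$-packed curves [7], about lower bounds, and about consequences for running time. We address all three questions.

For general curves, the Fréchet distance cannot be approximated within a factor below 3 in strongly subquadratic time unless SETH fails [5]. Following the first strongly subquadratic constant-factor approximation [6], factor $3+\varepsilon$ is now achievable in $\tilde O(n^{5/3})$ time [10], and a larger constant in $O(n^{1+\varepsilon})$ time [11]. These algorithms read the whole input and relax the distance. A tester keeps the distance and tolerates errors on a small part of the curves, as partial matching [4] and the Fréchet edit distance [8] do.

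The closest techniques come from edit distance. Andoni, Krauthgamer and Onak [2] sample a tree of intervals. Mao and Rubinstein [12] use the fact that an alignment is nearly straight at most scales. OpenAI's almost-linear approximation scheme [13] combines a tree of small branching with repeated refinement, online learning within narrow bands, and lazy evaluation. Our main algorithm follows the architecture of [13]. That work bounds the running time on explicit strings, and we use none of its theorems. Section 3.4 describes what we add.

## 2 Preliminaries

Let $P=\langle p_1,\dots,p_n\rangle$ and $Q=\langle q_1,\dots,q_n\rangle$ be curves in a metric space, and let $\delta>0$. Their *free space matrix* has $M[i,j]=0$ if $p_i$ and $q_j$ are within distance $\delta$, and $M[i,j]=1$ otherwise. Here $i$ is the column and $j$ the row. A *line* is a row or a column.

Every 0/1 matrix arises in this way for $\delta=1$. Put $p_i$ and $q_j$ at distance $1+2M[i,j]$, and put distinct vertices of the same curve at distance 2.

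A *step* moves to a different entry and changes each coordinate by at most one. It is *backward* if it decreases a coordinate and *forward* otherwise. A *walk* is a sequence of steps from $(1,1)$ to $(n,n)$, and a *coupling* is a walk with only forward steps. The discrete Fréchet distance $D_F(P,Q)$ is at most $\delta$ exactly when some coupling visits only zero-entries. We measure the failure of this condition in two ways:

- $\mathrm{flip}(M)$ is the least number of one-entries on a coupling.
- $\mathrm{walk}(M)$ is the minimum, over all walks, of the number of visits to one-entries plus the number of backward steps.

Thus $\mathrm{walk}(M)\le\mathrm{flip}(M)$, and each vanishes exactly when $D_F(P,Q)\le\delta$.

A *trace* is a sequence of zero-entries, preceded by $(0,0)$ and followed by $(n+1,n+1)$. Two consecutive terms form a *regular* pair if their difference lies in $\{0,1\}^2$. The *defect* of the trace is the sum of the $\ell_\infty$-lengths of its irregular pairs.

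**Lemma 2.1.** The least defect $J$ of a trace satisfies $J/2\le \mathrm{walk}(M)\le 2J$.

*Proof.* Given a trace, join each irregular pair by a coordinatewise monotone shortest sequence of steps, using $(1,1)$ and $(n,n)$ in place of the end terms. Each unit of length costs at most 2. Conversely, list the zero-entries visited by a walk. An irregular pair is either a single backward step, or it is separated by $u\ge1$ one-entries and has length at most $u+1\le2u$. ∎

Throughout, $H=\log_2 n$, and $C$ denotes absolute constants. We assume that $n$ exceeds an absolute constant, since otherwise we can read the whole matrix.

## 3 Problem definition and results

### 3.1 The basic problem

As in [1], a *query* returns one line of $M$. Equivalently, it reports the vertices of one curve in the ball of radius $\delta$ around a vertex of the other.

**Definition 3.1.** A *walk-tester* accepts with probability at least $4/5$ if $D_F(P,Q)\le\delta$, and rejects with probability at least $4/5$ if $\mathrm{walk}(M)>\varepsilon n$. A *flip-tester* is defined in the same way with $\mathrm{flip}(M)$.

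The error model of [1] is $\mathrm{flip}$. Every flip-tester is a walk-tester.

### 3.2 A failed attempt

The testers of [1] reject only after finding a proof that $D_F(P,Q)>\delta$. For arbitrary curves, short proofs need not exist.

**Proposition 3.2.** Let $6\mid n$ and $\varepsilon<1/8$. A walk-tester that always accepts when $D_F(P,Q)\le\delta$ needs more than $n/8$ queries.

*Proof.* Put $\varphi(i,j)=i-\lceil j/2\rceil$, and let $M[i,j]=0$ exactly when $3\mid\varphi(i,j)$. A walk takes $\varphi$ from $0$ to $n/2$. Each step changes $\varphi$ by at most 2, and a step between zero-entries does not change it. Hence $\mathrm{walk}(M)\ge n/8$.

Suppose that a run rejects $M$ after at most $n/8$ queries. Set all unread entries to zero, and build a coupling as follows. At $(i,j)$, move three columns to the right if $\varphi<n/2$ and row $j$ and columns $i+1,i+2$ were not queried. Otherwise step to the next row, keeping $\varphi$ fixed. Each queried line forces at most four steps of the second kind. So we reach $\varphi=n/2$ by row $n/2+1$, and then continue to $(n,n)$. This coupling visits only zero-entries, yet the same run rejects the new matrix. ∎

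### 3.3 Main results

**Theorem 1.** For arbitrary curves and $\varepsilon\ge(\log n)^{-1/20}$, there is a non-adaptive walk-tester that makes
$$n^{1/2+O(\log\log\log n/\log\log n)}$$
queries. If the curves are given explicitly, it runs in $n^{1+o(1)}$ time, counting distance evaluations, real arithmetic and exponentials at unit cost.

**Theorem 2.** Let $K\ge2$ be an integer and $\varepsilon=21^{-K}/50$. Every walk-tester, and hence every flip-tester, needs $\Omega_K(n^{1/2-1/(2K)})$ queries, even if it is adaptive.

So $1/2$ is the least exponent that suffices for walk-testing with every constant $\varepsilon$. We also prove two upper bounds in the error model of [1].

**Theorem 3.** Suppose that no line of $M$ contains more than $k$ consecutive zeros, for a given $k\le(\log n)^{1/200}$. For $\varepsilon\ge(\log n)^{-1/20}$, there is a flip-tester that makes $(k\log\log n)^{O(\log n/\log\log n)}$ queries. This is $n^{o(1)}$ whenever $k=(\log n)^{o(1)}$.

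A curve in Euclidean space is *$c$-packed* if its length inside any ball of radius $r$ is at most $cr$. For $c$-packed curves with edges of length at least $\delta/\alpha$, Theorem 3 applies with $k\le\alpha c+1$.

**Theorem 4.** For arbitrary curves and $\varepsilon\ge(\log n)^{-1/200}$, there is a flip-tester that makes $O(n/(\log n)^{0.03})$ queries.

For flip-testing of arbitrary curves, we do not close the gap between Theorems 2 and 4.

### 3.4 Techniques

We turn walk-testing into a shortest path problem whose costs are Lipschitz in the endpoints. We then define a deterministic recursion on a tree of intervals that never underestimates the optimum. It converges in far fewer rounds than the tree has levels, by an optimistic exponential weights rule in the style of [14, 15].

The recursion depends on its current round only through averages, so we can evaluate it by nested multilevel Monte Carlo [9, 16]. We arrange that each sampled level restricts one digit of either the column index or the row index. One of the two indices receives about half of all restrictions, which gives the exponent $1/2$.

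The lower bound uses a birthday argument with random shifts, as is familiar from edit distance [3]. To make it survive queries that return entire lines, we hide a bit behind nested one-time pads. Removing the pads requires a row and a column that cross in just the right place.

### 3.5 Alternative error models

The usual distance in property testing is the Hamming distance. Let $\mathrm{ham}(P,Q)$ be the least number of vertices that must be moved to make the Fréchet distance at most $\delta$. This is the modification model discussed in [1].

**Lemma 3.3.** $\mathrm{ham}(P,Q)=O\big(\sqrt{n\cdot\mathrm{walk}(M)}\big)$.

We prove this in Section 6.1. Together with Theorem 1, it gives the following.

**Corollary 5.** For arbitrary curves and $\varepsilon\ge(\log n)^{-1/50}$, one can distinguish $D_F(P,Q)\le\delta$ from $\mathrm{ham}(P,Q)>\varepsilon n$ with $n^{1/2+o(1)}$ queries, or in $n^{1+o(1)}$ time on explicit input.

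## 4 Testing the discrete Fréchet distance

We use the parameters
$$B=\lfloor H^{0.01}\rfloor,\quad \Gamma=\lceil H^2\rceil,\quad T=\lceil H^{0.9}\rceil,\quad \sigma=H^{-0.4},\quad \kappa=H^{-0.2},\quad \gamma=\frac{\kappa}{8\sigma}.$$
Let $d$ be minimal with $N:=B^d\ge2n$. Then $N\le2nB$ and $d=\Theta(H/\log H)$, so $T\log H=o(d)$.

### 4.1 A shortest path problem

Draw entry $(i,j)$ at the point $(x,y)=(i+j-2,\,i-j)$. *Layer* $x$ is the strip between $x$ and $x+1$. A forward step crosses one layer, or two if it is diagonal.

Cut each forward step between two zero-entries into one segment per layer, and call these segments *free edges*. In each layer $x$ with $2n-2\le x<N$, the only free edge is the horizontal one at height 0. For real $a,b$ put
$$c_x(a,b)=\min\Big\{\max(1,|a-b|),\ \min_{(u,u')}\big(|a-u|+|b-u'|\big)\Big\},$$
where $(u,u')$ ranges over the end heights of the free edges in layer $x$. The *cost* of real heights $y_0,\dots,y_N$ is $\sum_xc_x(y_x,y_{x+1})$. Let $D$ be the least cost subject to $y_0=y_N=0$.

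**Lemma 4.1.**

1. A coupling with $F$ one-entries gives heights $f(0),\dots,f(N)$ of cost at most $4F$, with $f(0)=f(N)=0$ and $|f(x+1)-f(x)|\le1$.
2. Some trace has defect $O(D+1)$.

*Proof.* For (1), follow the coupling and then stay at height 0. Each one-entry affects at most four layers, and each such layer costs at most 1.

For (2), take optimal heights. For each layer $x<2n-2$ whose cost is attained at a free edge, choose such an edge and list the first entry of its step.

Consider two consecutive chosen edges. If the first ends where the second begins, the listed entries are equal or differ by a forward step. Here we use that the midpoint of a diagonal step lies on no other step.

Otherwise let $g\ge1$ be the $\ell_1$-distance from the end of the first edge to the start of the second. The listed entries are at distance $O(g)$. Charge the pair with the jump leaving the first edge, the jump onto the second, and all layers in between. Each such layer costs at least 1 and at least its change in height. So the charge is at least $g/2$, and different pairs receive disjoint charges.

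The two end pairs are handled in the same way, up to an additive constant, because each layer $x\ge2n-2$ costs at least its change in height. If no edge is chosen, then $D\ge2n-2$ and the claim is trivial. ∎

### 4.2 The algorithm

Arrange the layers as the leaves of a complete $B$-ary tree. A node $v$ of height $h$ covers $L=B^h$ layers. Its children $v_1,\dots,v_B$ cover $\ell=L/B$ layers each. A *state* is a pair $s=(a,b)$ of real heights, and $D_v(s)$ is the least cost of crossing $v$ from height $a$ to height $b$.

A *grid state* has $a,b\in\frac L\Gamma\mathbb Z$ and $|b-a|\le2L$. It is a *center* if $|b-a|\le L$. A *route* for a center $z=(a,b)$ is a sequence $\alpha=(y_0=a,y_1,\dots,y_B=b)$ in $\frac\ell\Gamma\mathbb Z$ with $|y_i-y_{i-1}|\le2\ell$. It assigns the grid state $\alpha_i=(y_{i-1},y_i)$ to $v_i$. A center has at most $(4\Gamma+1)^B$ routes.

One route is the *chord* $\bar y_i=a+i(b-a)/B$. A route is *narrow* if $|y_i-\bar y_i|\le\sigma\ell$ for all $i$.

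**The tables.** We define numbers $V_t(v,s)$ for rounds $t=0,\dots,T$. At leaf $x$, put $V_t=c_x$ for all $t$. At any other node, put $V_0(v,s)=\max(1,|b-a|/L)$. For a center $z$ and a route $\alpha$, let
$$\lambda_t(\alpha)=\frac1B\sum_{i=1}^BV_t(v_i,\alpha_i),\qquad S_t(\alpha)=\sum_{\tau=1}^t\lambda_\tau(\alpha)+\kappa\big(\lambda_0(\alpha)-\lambda_t(\alpha)\big).$$
For $t\ge1$, let $\pi_t$ be the distribution on the narrow routes of $z$ with
$$\pi_t(\alpha)\propto\exp\big(-\gamma(S_{t-1}(\alpha)+\lambda_{t-1}(\alpha))\big).$$
Then set
$$W_t(z)=\sum_\alpha\pi_t(\alpha)\lambda_t(\alpha),\qquad U_t(z)=\min\Big\{W_1(z),\dots,W_t(z),\ \min_\alpha\lambda_{t-1}(\alpha)\Big\},\tag{1}$$
$$V_t(v,s)=\min\Big\{V_0(v,s),\ \min_z\big(U_t(z)+\|s-z\|_1/L\big)\Big\}.\tag{2}$$
The inner minimum in (1) ranges over all routes of $z$. The children's values from round $t$ enter only through $W_t$.

At grid states all values lie in $[0,2]$, so only centers with $\|s-z\|_1\le2L$ matter in (2). These $O(\Gamma^2)$ centers involve $O(B^2\Gamma^2T)\le H^6$ values of children. Put $\nu=\lceil\log_2H^6\rceil$.

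**Labels.** The *sign* of a center is $\zeta=+1$ if $b\ge a$, and $\zeta=-1$ otherwise. If child $v_i$ begins at $x_{i-1}$, its *label* for this center is
$$\big\lfloor(x_{i-1}+\zeta\bar y_{i-1})/\ell\big\rfloor\bmod B.$$
The numerator grows by between $\ell$ and $2\ell$ from one child to the next. Hence at most two children share a label.

**Algorithm 1: $\mathrm{Est}(h,t,\eta)$.** This is a random function on pairs $(v,s)$, where $v$ has height $h$ and $s$ is a grid state. Each copy makes its random choices once, independently of other copies, and uses them for all pairs. We evaluate it only where needed.

1. If $\eta\ge2$, return 0. Otherwise, if $h=0$ or $t=0$, return $V_t(v,s)$ exactly.
2. For each $\tau<t$, take a copy of $\mathrm{Est}(h-1,\tau,\eta/H^2)$. Substitute these copies for the children's tables. This gives estimates of $\lambda_\tau$ and $W_\tau$ for $\tau<t$, and an estimate $\tilde\pi_t$ of $\pi_t$. For a function $E$ on the children, write $g_i[E]=\sum_\alpha\tilde\pi_t(\alpha)E(v_i,\alpha_i)$.
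3. Put $\eta_m=2^{1-m}$, and let $m^*$ be minimal with $\eta_{m^*}\le\eta/32$. For each $m=1,\dots,m^*$, draw $n_m=C_0\nu8^{m^*-m}$ samples, where $C_0$ is a large constant. A sample consists of a uniform residue $r$ modulo $B$ and fresh copies $E$ of $\mathrm{Est}(h-1,t,\eta_m)$ and $E'$ of $\mathrm{Est}(h-1,t,\eta_{m-1})$. Its value at $z$ is
$$Y=\sum_{i:\ v_i\text{ has label }r}\big(g_i[E]-g_i[E']\big).$$
Estimate $W_t(z)$ by the sum over $m$ of the sample means.
4. Evaluate (1) and (2) with these estimates, using the centers with $\|s-z\|_1\le2L$.

The tester evaluates $\mathrm{Est}(d,T,1/H)$ at the root with state $(0,0)$ and multiplies the result by $N$. It accepts if the product $Z$ is at most $nH^{-0.06}$.

### 4.3 Basic properties of the tables

**Lemma 4.2.** The function $V_t(v,\cdot)$ is $\frac1L$-Lipschitz in the $\ell_1$-norm, is nonincreasing in $t$, and satisfies $V_t(v,s)\ge D_v(s)/L$.

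*Proof.* The Lipschitz bound is immediate from the definitions. Monotonicity follows by induction on the height from (1) and (2).

For the last claim we also use induction. Moving along a straight line gives $D_v\le LV_0$. Concatenating crossings of the children gives $D_v(z)\le L\lambda_\tau(\alpha)$ for all routes and rounds, so $D_v(z)\le LU_t(z)$. Finally, $D_v$ is 1-Lipschitz because every $c_x$ is. ∎

The next lemma bounds the total loss over all rounds by a quantity that tends to zero.

**Lemma 4.3 (Regret Lemma).** For every center $z$ and every narrow route $\alpha$,
$$\sum_{t=1}^TW_t(z)\le\sum_{t=1}^T\lambda_t(\alpha)+\rho,\qquad\text{where }\rho=O(H^{-0.19}\log H).$$

*Proof.* By Lemma 4.2, the values of $\lambda_t$ on any two narrow routes differ by at most $4\sigma$, and $\Delta:=\lambda_{t-1}-\lambda_t\ge0$. So on narrow routes we can write $\Delta=\Delta_0+\Delta_1$, with a constant $\Delta_0\ge0$ and with $0\le\Delta_1\le8\sigma$.

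Put $u=\gamma(1-\kappa)\Delta_1\le\kappa$. Then $e^u\le1+u+u^2\le1+(1+\kappa)u\le1+\gamma\Delta_1$. Taking expectations under $\pi_t$ gives
$$\mathbb E\,e^{\gamma(1-\kappa)\Delta}\le e^{\gamma\,\mathbb E\Delta}.$$

Let $\Phi_t$ be the sum of $e^{-\gamma S_t}$ over all narrow routes. Since $S_t=S_{t-1}+\lambda_{t-1}-(1-\kappa)\Delta$, Jensen's inequality yields
$$\frac{\Phi_t}{\Phi_{t-1}}=\frac{\mathbb E\,e^{\gamma(1-\kappa)\Delta}}{\mathbb E\,e^{\gamma\lambda_{t-1}}}\le e^{\gamma(\mathbb E\Delta-\mathbb E\lambda_{t-1})}=e^{-\gamma W_t(z)}.$$
Multiply over $t$, and use $\Phi_0\le(4\Gamma+1)^B$ and $\Phi_T\ge e^{-\gamma S_T(\alpha)}$. This proves the claim with $\rho=2\kappa+B\ln(4\Gamma+1)/\gamma$. ∎

**Lemma 4.4 (Main Lemma).** Let $f$ be as in Lemma 4.1(1). Then
$$V_T(\mathrm{root},(0,0))\le\mathrm{cost}(f)/N+O(H^{-0.08}).$$

*Proof.* Let $s_v$ be the pair of heights of $f$ at the ends of $v$, and let $\mu_v\in[-1,1]$ be the slope between them. Put
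$$R(v)=\sum_{t=1}^TV_t(v,s_v),\qquad \mathrm{var}(v)=\frac1B\sum_i(\mu_{v_i}-\mu_v)^2=\frac1B\sum_i\mu_{v_i}^2-\mu_v^2.$$

Round the heights of $f$ at the $B+1$ child boundaries down to multiples of $L/\Gamma$. This gives a center $z$ and a route $\alpha$ for it. By the Lipschitz property,
$$V_t(v,s_v)\le U_t(z)+\frac2\Gamma,\qquad\lambda_t(\alpha)\le\frac1B\sum_iV_t(v_i,s_{v_i})+\frac{2B}\Gamma.$$

If $\alpha$ is narrow, then $\sum_tU_t(z)\le\sum_t\lambda_t(\alpha)+\rho$ by Lemma 4.3.

If it is not, we still have $\sum_tU_t(z)\le\sum_t\lambda_{t-1}(\alpha)\le\sum_t\lambda_t(\alpha)+2$. In this case $f$ deviates from its own chord by at least $\sigma\ell-L/\Gamma\ge\sigma\ell/2$ at some child boundary. That deviation is at most $\ell\sum_i|\mu_{v_i}-\mu_v|\le\ell B\sqrt{\mathrm{var}(v)}$. Hence $\mathrm{var}(v)\ge\sigma^2/(4B^2)$.

In both cases,
$$R(v)\le\frac1B\sum_iR(v_i)+\frac{4BT}\Gamma+\rho+\frac{8B^2}{\sigma^2}\mathrm{var}(v).$$
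Average over each level and sum over the levels. The averages of $\mathrm{var}$ telescope to at most 1, so
$$R(\mathrm{root})\le \frac{T\,\mathrm{cost}(f)}N+d\Big(\frac{4BT}\Gamma+\rho\Big)+\frac{8B^2}{\sigma^2}=\frac{T\,\mathrm{cost}(f)}N+O(H^{0.82}).$$
By monotonicity, $V_T(\mathrm{root},(0,0))\le R(\mathrm{root})/T$. ∎

### 4.4 Analysis of the algorithm

Write $\|X\|_\nu=(\mathbb E|X|^\nu)^{1/\nu}$. The maximum absolute value of at most $H^6$ variables has norm at most twice their largest norm. We also use the Marcinkiewicz–Zygmund inequality: the mean of $k$ independent copies of $Y$ differs from $\mathbb EY$ by at most $C\sqrt{\nu/k}\,\|Y\|_\nu$ in this norm.

**Lemma 4.5.** At every pair $(v,s)$, we have $\|\mathrm{Est}(h,t,\eta)-V_t\|_\nu\le\eta$.

*Proof.* We use induction on $h$. The cases in Step 1 are clear.

Let $\xi$ be the largest error among the values used in Step 2, so $\|\xi\|_\nu\le2\eta/H^2$. Each exponent defining a distribution $\pi_\tau$ with $\tau\le t$ changes by $O(\gamma T\xi)$. Therefore $\pi_\tau$ changes by $O(\gamma T\xi)$ in $\ell_1$-norm.

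It follows that all estimates of $\lambda_\tau$ and $W_\tau$ with $\tau<t$ have error $O(\gamma T\xi)$. The same bound holds for $|W'(z)-W_t(z)|$, where $W'(z)=\frac1B\sum_ig_i[V_t]$. Since $\gamma T=O(H^{1.1})$, this common bound has norm at most $\eta/2$.

Now condition on Step 2. Each child has label $r$ with probability $1/B$, and $\mathrm{Est}(h-1,t,\eta_0)=0$. So the expectations of the sample means telescope to
$$\frac1B\sum_i\mathbb E\,g_i[\mathrm{Est}(h-1,t,\eta_{m^*})].$$
By induction, this is within $\eta_{m^*}$ of $W'(z)$.

A sample involves at most two children, so Minkowski's inequality gives $\|Y\|_\nu\le2(\eta_m+\eta_{m-1})=6\eta_m$. For large $C_0$, the $m$-th sample mean therefore differs from its expectation by at most $\eta_{m^*}2^{-(m^*-m)/2}$ in norm. Summing over $m$, we estimate $W'(z)$ with error at most $5\eta_{m^*}$ in norm. The maximum error over the relevant centers has norm at most $10\eta_{m^*}\le\eta/2$.

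The minima in (1) and (2) do not increase the maximum error, which proves the lemma. ∎

**Lemma 4.6.** The tester uses $(\log H)^{O(d)}$ copies of $\mathrm{Est}$.

*Proof.* Copies with accuracy parameter 2 can be ignored. We show by induction that, for $\eta<2$, the recursion of $\mathrm{Est}(h,t,\eta)$ contains at most $X(h,t)/\eta^4$ copies, where $X(h,t)=16(C_1\nu)^hH^{9t}$ for a large constant $C_1$.

The copy itself counts at most $16/\eta^4$. Step 2 contributes at most $TH^8X(h-1,t-1)/\eta^4$. Since $\eta_{m^*}>\eta/64$, Step 3 contributes at most
$$\sum_m\frac{2n_mX(h-1,t)}{\eta_m^4}=\frac{2C_0\nu X(h-1,t)}{\eta_{m^*}^4}\sum_m2^{-(m^*-m)}\le\frac{C\nu X(h-1,t)}{\eta^4}.$$
These add up to at most $X(h,t)/\eta^4$. Finally, $\nu=O(\log H)$ and $T\log H=o(d)$. ∎

**Lemma 4.7.** All entries of $M$ needed by the tester lie on $\sqrt n\,(\log H)^{O(d)}$ lines that depend only on its random choices. Each copy is evaluated at $n^{1+o(1)}$ pairs.

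*Proof.* The *position* of a pair $(v,(a,b))$ is $(x,a)$, where $v$ begins at $x$. Evaluating a pair with $L$ layers requests only child pairs within distance $O(L)$. By summing a geometric series, all pairs requested below it are within distance $O(L)$ as well. A leaf value at a grid state is at most 2, so it depends only on $O(1)$ entries within distance $O(1)$ of its position.

Fix a copy of height $h$, and consider the chain of calls from the top copy to it. Each call in Step 2 decreases the round. So at least $d-h-T$ calls on the chain come from Step 3.

Consider such a call to height $h'$, with residue $r$, and put $\ell=B^{h'}$. At a center of sign $\zeta$, it requests only children with label $r$, at positions within $\sigma\ell$ of the chord. Hence every position or entry $(x,y)$ needed through this request satisfies
$$\lfloor(x+\zeta y)/\ell\rfloor\equiv r+O(1)\pmod B.$$
In other words, digit $h'$ of $x+\zeta y$ in base $B$ is restricted to $O(1)$ known values. For an entry $(i,j)$ we have $x+y=2i-2$ and $x-y=2j-2$.

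Let $h=0$, and consider each of the at most $2^d$ ways to assign signs to the Step 3 calls on the chain. One sign occurs at least $(d-T)/2$ times. If it is $+1$, query all columns that satisfy the corresponding restrictions. Otherwise query all such rows. This takes
$$O(N)\,(C/B)^{(d-T)/2}\le\sqrt n\,2^{O(d)}$$
lines. Summing over sign patterns and copies proves the first claim.

For the second claim, let $L=B^h$ and group the positions by $\big(\lfloor\frac{x+y}L\rfloor,\lfloor\frac{x-y}L\rfloor\big)$. There are $O(B^{2(d-h)})$ groups, each containing $H^{O(1)}$ pairs. For each sign pattern, at least $d-h-T$ digits of the two group indices are restricted. So the copy is needed at no more than $H^{O(1)}2^{O(d)}B^{d-h+T}=n^{1+o(1)}$ pairs. ∎

*Proof of Theorem 1.* By Lemma 4.5 and Markov's inequality, $Z$ is within $4N/H$ of $NV_T(\mathrm{root},(0,0))$ with probability at least $9/10$. In that case Lemmas 4.1, 4.2 and 4.4 give
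$$D-O(nH^{-0.07})\le Z\le4\,\mathrm{flip}(M)+O(nH^{-0.07}).\tag{3}$$
If $D_F(P,Q)\le\delta$, the tester therefore accepts. If $\mathrm{walk}(M)>nH^{-0.05}$, then $D=\Omega(nH^{-0.05})$ by Lemmas 2.1 and 4.1, and the tester rejects.

Lemma 4.7 bounds the number of queries. For the running time, store every value when it is first computed. Given its children's values, each value takes $n^{o(1)}$ time, since $(4\Gamma+1)^B=n^{o(1)}$. Each leaf value needs $O(1)$ distances. ∎

## 5 The lower bound

In this section coordinates start at 0, and $x=i+j$.

### 5.1 The construction

A *pattern* of side $m$ is a set $A\subseteq\{0,\dots,m\}^2$ that contains $(0,0)$ and $(m,m)$. Its points will be zero-entries. The pattern is *open* if it contains a forward path between these corners.

Consider all sequences of steps in $\mathbb Z^2$ from $\{x\le0\}$ to $\{x\ge2m\}$. The *resistance* $\mathrm{res}(A)$ is the least number of visits that such a sequence makes to points outside $A$ with $0<x<2m$. Backward steps are free here.

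Given patterns $A_{s,t}$ of side $m$, for $0\le s<k$ and $0\le t<l$, their *$k\times l$ array* is the following pattern of side $(2k-2+l)m$. Translate $A_{s,t}$ by $m\,(t+2s,\ t+2(k-1-s))$. Then add all points of the large square with $x\le2m(k-1)$ or $x\ge2m(k-1+l)$. The patterns with the same $s$ form a *lane*.

**Lemma 5.1.** An array is open if all patterns of some lane are open. Its resistance is at least $\sum_t\min\{m-1,\min_s\mathrm{res}(A_{s,t})\}$.

*Proof.* Consecutive patterns in a lane share a corner, and the added points join every lane to both corners of the array. This gives the first claim.

The patterns with a given $t$ span a common strip of $x$-values, and these strips have disjoint interiors. A sequence crossing the array contains, for each strip, a crossing whose inner points all lie in its interior. If these inner points meet two of the patterns, then at least $m-1$ of them lie outside the array's point set, since the patterns are at $\ell_\infty$-distance at least $m$. Otherwise the crossing pays the resistance of one pattern. ∎

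A *column switch* of side $m\ge4$ consists of the bottom row and the point $(m,m)$. When it is *on*, it also contains the rightmost column, which we call its *control line*. It is open when on, and has resistance at least $m/2-1\ge m/4$ when off. A *row switch* is the transpose.

Fix an integer $S$ and put $m_h=4(21S)^h$. For a bit $b$, we define a random pattern $\mathrm{Lock}_h(b)$ of side $m_h$.

$\mathrm{Lock}_0(b)$ is a column switch that is on exactly when $b=0$. For $h\ge1$, $\mathrm{Lock}_h(b)$ is a $1\times S$ array of independent *cells* of level $h$. A cell draws two uniform bits $u,v$. It is a $4\times1$ array of *branches*, indexed by $(\alpha,\beta)\in\{0,1\}^2$. Each branch is the $1\times3$ array of these patterns of side $m_{h-1}$:

- a row switch that is on exactly when $\alpha=u$;
- a column switch that is on exactly when $\beta=v$;
- an independent copy of $\mathrm{Lock}_{h-1}(b\oplus u\oplus v\oplus\alpha\oplus\beta)$.

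A cell has side $21m_{h-1}$, as required. The locations of all parts are independent of the bits.

Branch $(u,v)$ has both switches on and contains a lock with bit $b$. Every other branch has a switch that is off. By induction and Lemma 5.1, $\mathrm{Lock}_h(0)$ is always open, and $\mathrm{res}(\mathrm{Lock}_h(1))\ge S^h$.

Put $m=m_K$, with $S$ maximal such that $6m^2<n$. For large $n$ we have $m^2\ge n/12$ and $S=\Theta_K(n^{1/(2K)})$.

A *frame* is a pattern of side $2m$. It consists of a copy of $\mathrm{Lock}_K$ translated by a *shift* $(a,a')\in\{0,\dots,m-1\}^2$, together with all points of its square that satisfy $x\le a+a'$ or $x\ge a+a'+2m$. It is open if its lock is open, and its resistance is at least that of its lock.

Our matrix is an $m\times m$ array of frames with independent locks, extended to size $n\times n$ by a diagonal of zeros. We fix the shifts below.

- In the distribution $\mathcal N$, all frames use bit 1. Then $\mathrm{walk}(M)\ge mS^K=m^2/(4\cdot21^K)>\varepsilon n$.
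- In the distribution $\mathcal Y_s$, the frames of lane $s$ use bit 0 and the others use bit 1. Then $D_F(P,Q)\le\delta$.

### 5.2 What the queries reveal

Fix a set of queried lines. A cell is *seen* if both of the following hold:

1. A queried row meets its square, or the control line of one of its four column switches is queried.
2. A queried column meets its square, or the control line of one of its four row switches is queried.

A lock of level $h$ is *read* if it contains a nested chain of seen cells of levels $h,\dots,1$. Locks of level 0 are always read.

**Lemma 5.2.** If a lock is not read, the distribution of its queried entries does not depend on its bit.

*Proof.* We use induction on the level. Cells are independent, so it suffices to consider one cell.

If the cell is seen, none of its four inner locks is read. Condition on $u$ and $v$ and apply the induction hypothesis.

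Otherwise, suppose by symmetry that condition 1 fails. Then $v$ affects the queried entries only through the bits of the inner locks. Flipping both $b$ and $v$ preserves these bits and the distribution of $v$. ∎

**Lemma 5.3.** There is a set $Z$ of $O(KSm)$ points, fixed relative to $\mathrm{Lock}_K$, with the following property. If the lock is read, then either a control line of a level-$K$ cell is queried, or a queried row and a queried column cross in $Z$.

*Proof.* Let $Z$ contain all points of the squares of level-1 cells. For each cell of level $h\ge2$, add the points of its square that lie on a control line of one of its level-$(h-1)$ cells.

There are $S(4S)^{K-h}$ cells of level $h$. Level 1 therefore contributes $O(m)$ points. Each level $h\ge2$ contributes at most
$$S(4S)^{K-h}\cdot32S\cdot\frac{2m_h}S\le64Sm$$
points.

Now take a chain of seen cells. If a seen cell is not met by both a queried row and a queried column, then one of its control lines is queried. If this happens for the level-$K$ cell, we are done.

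Otherwise take the lowest cell of the chain that is met by both. If it has level 1, the two lines cross in $Z$. If not, the next cell down has a queried control line. This line crosses a perpendicular queried line at a point of $Z$. ∎

**Lemma 5.4.** Let $q=\lfloor cm/(KS)\rfloor$ for a small constant $c>0$. The shifts can be chosen so that every set of at most $q$ lines reads the locks of fewer than $m/10$ frames.

*Proof.* Choose the shifts independently and uniformly, and fix a set of at most $q$ lines.

A crossing of two lines lies in at most two frames. In each, it belongs to the shifted set $Z$ with probability $O(KS/m)$. A line meets at most $2m$ frames. In each, it is a control line of level $K$ with probability at most $4S/m$. By Lemma 5.3, the expected number of frames whose lock is read is at most
$$O(KSq^2/m)+8Sq\le m/100.$$

The events for different frames are independent. By a Chernoff bound, at least $m/10$ of them occur with probability at most $2^{-m/10}$. There are at most $(2n+1)^q=2^{o(m)}$ sets of lines, so a union bound finishes the proof. ∎

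*Proof of Theorem 2.* Fix shifts as in Lemma 5.4, and consider a deterministic decision tree of depth $q$. Each leaf is specified by a set of lines and their contents.

Suppose that the lines of a leaf read the lock of no frame in lane $s$. By Lemma 5.2, that leaf has the same probability under $\mathcal N$ and $\mathcal Y_s$. Hence the two acceptance probabilities differ by at most the probability, under $\mathcal N$, that the lock of some frame in lane $s$ is read. By Lemma 5.4, the average of this probability over the $m$ lanes is below $1/10$.

Averaging over random choices extends this to randomized algorithms. A tester must achieve a difference of at least $3/5$ for every $s$. It therefore needs more than $q=\Omega_K(n^{1/2-1/(2K)})$ queries. ∎

## 6 Additional results

### 6.1 Moving vertices

*Proof of Lemma 3.3.* Take a trace of defect $J$ with no two consecutive terms equal. By Lemma 2.1 it suffices to show $\mathrm{ham}(P,Q)=O(\sqrt{nJ})$. We may assume $1\le J\le n/C$ for a large constant $C$, since the claim is otherwise trivial.

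Let $u_1,\dots,u_m$ be the columns of its zero-entries, with consecutive repetitions removed. Put $u_0=0$ and $u_{m+1}=n+1$. Then $\sum_k|u_{k+1}-u_k-1|\le2J$, and so $|m-n|\le2J$. Let $P'=\langle p_{u_1},\dots,p_{u_m}\rangle$, and define $Q'$ from the rows in the same way. The trace induces a coupling of $P'$ and $Q'$ with at most $3n$ pairs, each at distance at most $\delta$.

We first shorten these curves. Put $b=\lceil\sqrt{n/J}\,\rceil$. For some residue $r$, at most $6n/b$ pairs of the coupling have an index congruent to $r$ modulo $b$. Delete these pairs, and keep the vertices that still occur in a pair. The two surviving sequences have Fréchet distance at most $\delta$.

Let $k_1<\dots<k_w$ be the surviving indices of $P'$, so $w\ge m-6n/b$. Put $k_0=0$ and $k_{w+1}=m+1$, and define offsets
$$o_s=u_{k_s}-s=(u_{k_s}-k_s)+(k_s-s).$$
Then $o_0=0$ and $o_{w+1}=n-w$. The first summand has total variation at most $2J$. Between $s'<s''$, the second increases by at least $\lfloor(s''-s'-1)/b\rfloor$.

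Call $[s',s'']$ an *inversion* if $o_{s'}>o_{s''}$. On an inversion, the first summand has variation at least $(s''-s'+1)/(2b)$. The union of all inversions is covered by a subfamily with overlap at most two, so it contains at most $8bJ$ indices. Call the remaining indices in $\{1,\dots,w\}$ *good*. There is at least one, and their offsets are nondecreasing and lie in $[0,n-w]$.

Place each good survivor $s$ in slot $s+o_s=u_{k_s}$, where it agrees with $P$. For every other survivor, use the offset of the preceding good one, or 0 if there is none. The resulting slots are strictly increasing and lie in $\{1,\dots,n\}$. Fill the empty slots by repeating a neighboring survivor, which does not change the Fréchet distance.

The new curve differs from $P$ in at most $2J+6n/b+8bJ=O(\sqrt{nJ})$ slots. Treat $Q$ in the same way. ∎

### 6.2 Short runs of zeros

**Lemma 6.1.** If no line has more than $k$ consecutive zeros, then $\mathrm{flip}(M)=O(k\cdot\mathrm{walk}(M))$.

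*Proof.* Take a trace of defect $J\ge1$ with no two consecutive terms equal. The *lag* of a term is the largest amount by which one of its coordinates falls short of that coordinate in an earlier term, or 0 if there is no such shortfall.

A regular pair does not increase the lag, and an irregular pair increases it by at most its length. Any $k$ consecutive regular pairs increase both coordinates, so they reduce a positive lag. There are at most $J$ irregular pairs. Hence at most $k(2J+1)$ terms have positive lag.

The other terms are nondecreasing in both coordinates. Joining them by forward steps adds $O(kJ)$ entries and gives a coupling. Lemma 2.1 finishes the proof. ∎

*Proof of Theorem 3.* We modify the algorithm of Section 4. Give every center the sign $+1$. At centers with $L+b-a<L/(4k)$, omit the terms $W_\tau$ from (1). Lemma 4.2 is unaffected.

At the remaining centers, at most $8k$ children share a label. So Lemma 4.5 holds after multiplying $n_m$ by $16k^2$, and the number of copies becomes $(k\log H)^{O(d)}$. In Lemma 4.7, all restrictions now apply to the column index. Each copy of height 0 therefore needs only $O(N)(C/B)^{d-T}=2^{O(d)}$ columns.

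Suppose that $D_F(P,Q)\le\delta$, and let $f$ come from a coupling through zero-entries. The quantity $x+f(x)$ is nondecreasing, and it increases at least once in any $k$ consecutive layers. Over a node with $L\ge B\ge k$ layers, it increases by at least $L/(2k)$. Thus every center used in the proof of Lemma 4.4 has $L+b-a\ge L/(2k)-L/\Gamma\ge L/(4k)$. That proof applies unchanged, and the tester accepts.

If $\mathrm{flip}(M)>\varepsilon n$, then Lemmas 2.1, 4.1 and 6.1 give $D=\Omega(nH^{-0.055})$. The lower bound in (3) still holds, so the tester rejects. ∎

### 6.3 A sublinear flip-tester for arbitrary curves

Here we sample at one random scale, using the straightness idea of [12]. Nearly horizontal and nearly vertical stretches are treated separately, because rounding them could destroy monotonicity.

*Proof of Theorem 4.* Choose $W$ uniformly among the powers of $\lceil H\rceil$ in $[n^{1/4},n^{1/2}]$. Cut the first $2n-2$ layers into *windows* of $W$ layers, leaving a remainder of $O(\sqrt n)$ layers that is the same for all $W$. Put $g=H^{0.05}$, $\Lambda=\lceil H^{0.2}\rceil$ and $\tau=\lceil WH^{-0.4}\rceil$.

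A *plan* is a coupling that visits an entry on every window boundary, together with a type for each window. Its *charge* is the sum of the following window charges.

- A *skipped* window is charged $W$.
- A *flat* window must advance by at most $W/g$ rows. It is charged $W/g$, plus the sum of the entries at which the coupling enters a new column. *Steep* windows are defined symmetrically.
- A *straight* window must advance by more than $W/g$ in both coordinates. Round its two end entries down to multiples of $\tau$. Divide the segment between them into $\Lambda$ equal parts, and round the division points down to entries. The $\Lambda-2$ inner parts span *boxes*. The cost of a box is the least number of one-entries on a forward path between its corners. The window is charged $10W/\Lambda$ plus the costs of its boxes.

Since $W/(g\Lambda)\gg\tau$, the boxes lie between the end entries of their window. So every plan has charge at least $\mathrm{flip}(M)-O(\sqrt n)$.

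Suppose that a coupling visits only zero-entries. Apply the variance identity from Lemma 4.4 to its heights, with branching $\lceil H\rceil$. The average variances at the $\Omega(H/\log H)$ available scales sum to at most 1. So, with probability at least $9/10$, all but an $H^{-0.1}$ fraction of the windows have variance at most $H^{-0.8}$. Skip the exceptional windows. In the others, the coupling stays within $O(\tau)$ of its chord.

Give each of these windows a permitted type other than skipped. In a straight window, both coordinates grow along the rounded segment at a rate of at least $1/(2g)$ per layer. The coupling therefore lies inside each box except during $O(\tau g)$ layers at its ends, and each box costs $O(\tau g)$. Rerouting diagonal steps at window boundaries adds $O(1)$ per window. We obtain a plan of charge $O(nH^{-0.05})$.

It remains to estimate all charges simultaneously. Divide the columns into blocks of $\lceil W/\Lambda\rceil$. Mark each row, column and block independently with probability $\theta=H^{-0.03}$. Query the marked lines, and each marked block together with the next two blocks. With probability $1-o(1)$ this takes $O(\theta n)$ queries; otherwise we stop and reject.

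Estimate the three sums in a charge from the marked columns, the marked rows, and the boxes whose first column lies in a marked block, scaling by $1/\theta$. Each sum is $O(n)$. If each markable object contributes at most $a$, Bernstein's inequality bounds the probability of an error above $nH^{-0.007}$ by $2\exp(-\Omega(nH^{-0.044}/a))$.

For the flat and steep sums we have $a=1$. There are $\exp(O(n\log H/g))$ possible sets of entries, since a path in such a window has at most $W/g$ steps that change its slow coordinate.

For the boxes we have $a=O(gW/\Lambda)$, since $O(g)$ boxes begin in each block. There are $\exp(O((n/W)\log H))$ possible families of boxes, since each rounded boundary entry has $H^{O(1)}$ possibilities given the previous one.

Both union bounds succeed. With probability $1-o(1)$, all charges are estimated within $3nH^{-0.007}$. Accept exactly when some plan has estimated charge at most $nH^{-0.006}$. ∎

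## 7 Conclusions

The discrete Fréchet distance can be tested in sublinear queries without any straightness assumption. When both conditions on a coupling may occasionally be violated, the optimal exponent is $1/2$, and the test runs in almost linear time on explicit input. The bounds are asymptotic, and the constants are far too large for practical use.

Three questions remain. First, does $n^{1/2+o(1)}$ also suffice for flip-testing of arbitrary curves? The obstacle is that a single backward step can give access to a long run of zeros. Second, what is the optimal exponent for the Hamming distance, to which Theorem 2 does not apply? Third, our lower bound uses a general metric, and fewer queries may suffice in fixed dimension.
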